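\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the Felli--Hebey--Robert theorem]{A short proof of the Felli--Hebey--Robert theorem on the energy of critical fourth order equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felli, Hebey and Robert proved that, on a closed conformally flat manifold of dimension $n\ge5$, the least energy of a positive solution of $(\Delta+\alpha/2)^2u=u^{(n+4)/(n-4)}$ tends to infinity with $\alpha$. We give a two-page proof that uses two test functions and the pigeonhole principle, and no blow-up analysis. It applies equally to sign-changing solutions. In two complements we obtain the optimal growth rate $\sqrt\alpha$, and we show that the divergence of the energy does not require conformal flatness.
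\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge5$. Put $\Delta=-\dv\nabla$ and $p=\frac{2n}{n-4}$. For constants $\alpha,a>0$ we consider
\begin{equation}\label{eq}
\Delta^2u+\alpha\Delta u+au=|u|^{p-2}u ,
\end{equation}
and we write
\[
E(u)=\int_M|u|^p\,dv_g,\qquad m=\min\{\alpha,\ a/\alpha\}.
\]
A \emph{solution} is a nonzero weak solution in $H^2(M)$. In the model case $a=\alpha^2/4$, the operator in \eqref{eq} is $(\Delta+\alpha/2)^2$ and $m=\alpha/4$.

\begin{theorem}\label{main}
Let $(M,g)$ be locally conformally flat. For every $\Lambda>0$ there is a constant $C_\Lambda$, depending only on $(M,g)$ and $\Lambda$, such that $m\le C_\Lambda$ whenever \eqref{eq} has a solution with $E(u)\le\Lambda$. Consequently, the infimum of $E$ over all solutions tends to $+\infty$ when $\alpha\to+\infty$ and $a/\alpha\to+\infty$.
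\end{theorem}

\subsection*{Previous results}
For positive solutions, this divergence was proved by Felli, Hebey and Robert. The model case is their main theorem \cite[Theorem 0.1]{FHR}, and the case $a\le\alpha^2/4$ is their extension \cite[(2.1)]{FHR}. The second order analogue is due to Druet, Hebey and Vaugon \cite{DHV}.

The proof in \cite{FHR} extracts the bubbles of a sequence of solutions by induction. It controls them by factoring the operator and applying the maximum principle and De Giorgi--Nash--Moser iteration. It identifies them by a nonexistence theorem on $\mathbb R^n$ and Lin's classification theorem. It then proves concentration estimates for $u$, $\nabla u$ and $\nabla^2u$, transfers the equation to flat charts by the conformal covariance of the Paneitz operator, and concludes with a Pohozaev identity.

I know of no other proof, and the related results that I know also rest on blow-up analysis. The one-bubble case on an arbitrary closed manifold underlies the sharp Sobolev inequalities of Hebey \cite{H} and, in all orders, of Carletti \cite{C}. For coefficients that stay bounded, sequences with many bubbles were analysed by Hebey and Robert \cite{HR} for positive solutions on closed manifolds, and by Carletti and Premoselli \cite{CP} for sign-changing solutions on Euclidean domains.

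\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main}, which is contained entirely in Section~\ref{s:proof}. The point is that one does not need to know where or how a solution concentrates. It is enough to cut off the Pohozaev identity in one shell of small energy, and the pigeonhole principle provides such a shell. The proof uses no sequences of solutions, pointwise estimates, maximum principle, classification theorem or Paneitz operator. This is why the hypotheses $u>0$ and $a\le\alpha^2/4$ disappear.

Besides integration by parts, the proof uses Bochner's formula, the (non-sharp) Sobolev inequality, and the standard fact that $H^2$ solutions of \eqref{eq} are of class $C^4$ (see \cite{V,DHL,Maz}). The last fact, which is also taken as known in \cite{FHR}, serves only to justify the computations.

The two lemmas of the proof give two further results, which appear to be new. They are proved in Sections~\ref{s:rate} and~\ref{s:general} and are not needed for Theorem~\ref{main}. In both, $c>0$ depends only on $(M,g)$.

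\begin{theorem}\label{rate}
If $(M,g)$ is locally conformally flat and $m\ge1$, then every solution satisfies $E(u)\ge c\sqrt m$. In the model case this rate is optimal, even for positive solutions, on $S^1\times S^{n-1}$.
\end{theorem}

\begin{theorem}\label{general}
If $(M,g)$ is any closed manifold of dimension $n\ge5$ and $m\ge1$, then every solution satisfies $E(u)\ge c\log m$.
\end{theorem}

The individual tools are classical. The final obstruction is the dilation of a conformal chart, as in \cite{DHV,FHR}. For Pohozaev identities with general vector fields see \cite{PS}. The test function of Lemma~\ref{cac} also appears in \cite[Section 6]{FHR}, where the nonlinear term is controlled by the blow-up analysis. We absorb that term by smallness of the critical norm, in the manner of Brezis and Kato \cite{BK}. Choosing a good annulus by counting is a familiar device; compare the ``safe regions'' of Devillanova and Solimini \cite{DS}.

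\section{Proof of Theorem \ref{main}}\label{s:proof}

We may assume $m\ge1$, so that $\alpha,a\ge1$. Integrals are over $M$ unless otherwise indicated, and $C$ denotes constants depending only on $(M,g)$. Given a solution $u$, put
\[
\ell=|\nabla u|^2+\alpha u^2,\qquad e=\alpha|\nabla u|^2+2au^2,\qquad q=|\nabla^2u|^2+e .
\]
Since $e\ge m\ell$ and $\int\ell>0$, it suffices to prove that $E(u)\le\Lambda$ implies
\begin{equation}\label{goal}
\int e\le C_\Lambda\int\ell .
\end{equation}

Let $Q(v,w)=\int\big(\Delta v\,\Delta w+\alpha\langle\nabla v,\nabla w\rangle+avw\big)$, so that $Q(u,w)=\int|u|^{p-2}uw$ for all $w\in H^2$. By Bochner's formula and the Sobolev inequality, there is $K=K(M,g)$ such that
\begin{equation}\label{sob}
\|\nabla^2v\|_2^2+\|v\|_p^2\le K\,Q(v,v)\qquad\text{for all } v\in H^2 .
\end{equation}
Set $\eps=(2K)^{-n/4}$.

For a vector field $X$, let $(S_X)_{ij}=\frac12(\nabla_iX_j+\nabla_jX_i)$, and let $S_X^\circ=S_X-\frac1n(\dv X)g$ be its trace-free part. For a smooth vector field $Y$ and a smooth function $\phi$, integration by parts gives
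\begin{equation}\label{ibp}
\int(Yu+\phi u)\,\Delta u=\int\Big(S_Y(\nabla u,\nabla u)+\big(\phi-\tfrac12\dv Y\big)|\nabla u|^2+\tfrac12(\Delta\phi)u^2\Big).
\end{equation}

The error terms in our two lemmas, for a vector field $X$ and a function $\zeta$, are
\[
R_X=|X|_3\,\ell+|X|_5\,u^2,\qquad
R_\zeta=|\nabla\zeta|^2\,\ell+\big(|\nabla^2\zeta|^2+|\nabla\zeta||\nabla^3\zeta|\big)u^2 ,
\]
where $|X|_k=\sum_{j=0}^k|\nabla^jX|$ pointwise. In this section all that matters is that $R_X\le C(X)\,\ell$ and $R_\zeta\le C(\zeta)\,\ell$.

\begin{lemma}[Pohozaev inequality]\label{poh}
For every smooth vector field $X$,
\[
\int(\dv X)\,e\le C\int|S_X^\circ|\,q+C\int R_X .
\]
\end{lemma}

\begin{proof}
Put $f=\dv X$ and $w=Xu+\frac1pfu$. Then $|u|^{p-2}uw=\frac1p\dv(|u|^pX)$, so $Q(u,w)=0$. We compute the three terms of $Q(u,w)$, using $\frac1p+\frac2n=\frac12$. By the divergence theorem and \eqref{ibp},
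\[
\int uw=-\frac2n\int fu^2,\qquad
\int\langle\nabla u,\nabla w\rangle=\int\Big(S_X^\circ(\nabla u,\nabla u)-\frac fn|\nabla u|^2+\frac{\Delta f}{2p}\,u^2\Big).
\]
Next, put $Y=-\nabla^i\nabla_iX-\operatorname{Ric}(X)-\frac2p\nabla f$ and $\phi=\frac1p\Delta f$. The product rule and the Ricci identity give
\begin{align*}
\Delta w&=X(\Delta u)+\tfrac1pf\Delta u-2\langle S_X,\nabla^2u\rangle+Yu+\phi u\\
&=X(\Delta u)+\tfrac12f\Delta u-2\langle S_X^\circ,\nabla^2u\rangle+Yu+\phi u .
\end{align*}
Multiply by $\Delta u$ and integrate. The first two terms give $\frac12\int\dv\big((\Delta u)^2X\big)=0$. By \eqref{ibp}, the last two give $O(\int R_X)$. Hence $Q(u,w)=0$ reads
\[
\frac1n\int fe=\int\Big(\alpha S_X^\circ(\nabla u,\nabla u)-2\langle S_X^\circ,\nabla^2u\rangle\Delta u\Big)+O\Big(\int R_X\Big).\qedhere
\]
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{cac}
Let $\zeta\in C^\infty(M)$ equal $1$ on an open set $U$, and suppose that $\int_{\supp\zeta}|u|^p\le\eps$. Then $\int_Uq\le C\int R_\zeta$.
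\end{lemma}

\begin{proof}
With $T=u\Delta\zeta-2\langle\nabla\zeta,\nabla u\rangle$ we have
\[
\Delta(\zeta u)=\zeta\Delta u+T,\qquad \Delta(\zeta^2u)=\zeta^2\Delta u+2\zeta T-2|\nabla\zeta|^2u .
\]
Therefore
\[
Q(\zeta u,\zeta u)-Q(u,\zeta^2u)=\int\Big(T^2+2|\nabla\zeta|^2u\Delta u+\alpha|\nabla\zeta|^2u^2\Big)\le C\int R_\zeta ,
\]
where we used \eqref{ibp} with $Y=0$ and $\phi=2|\nabla\zeta|^2$. By the equation, H\"older's inequality and \eqref{sob},
\[
Q(u,\zeta^2u)=\int|u|^{p-2}(\zeta u)^2\le\eps^{4/n}\|\zeta u\|_p^2\le\tfrac12Q(\zeta u,\zeta u).
\]
So $Q(\zeta u,\zeta u)\le C\int R_\zeta$. Finally, $\int_Uq\le(K+2)\,Q(\zeta u,\zeta u)$ by \eqref{sob}.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Every point of $M$ is the origin of a chart $y$ in which $g=\rho^2|dy|^2$ with $\rho>0$. The dilation field $Z=y^i\partial_i$ satisfies $S_Z=\frac12\mathcal L_Zg=(1+Z\log\rho)\,g$, and $Z\log\rho$ vanishes at the origin. Shrinking the chart and multiplying $y$ by a constant, we may assume that the chart contains $\{|y|\le3\}$ and that
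\[
S_Z^\circ=0\quad\text{and}\quad\dv Z\ge1\qquad\text{on }\{|y|\le3\}.
\]
Fix finitely many such charts whose unit balls $D=\{|y|<1\}$ cover $M$, and work in one of them.

Let $N=\lceil\Lambda/\eps\rceil$, and cut $\{1<|y|<2\}$ into $N$ concentric open shells of width $1/N$. For each shell $A$, let $U$ be its open middle third, and fix two smooth cutoff functions:
\begin{itemize}
\item $\zeta$, supported in $A$ and equal to $1$ on $U$;
\item $\eta$, equal to $1$ near the closed ball enclosed by $U$, and supported in the union of that ball and $U$.
\end{itemize}
Put $X=\eta Z$. These finitely many choices do not depend on $u$, $\alpha$ or $a$.

Since $E(u)\le N\eps$, one of the shells satisfies $\int_A|u|^p\le\eps$. Take the corresponding $U$, $\zeta$ and $X$. Outside $U$, the field $X$ agrees locally with $Z$ or with $0$, so $S_X^\circ=0$ and $\dv X\ge0$ there. Moreover $\dv X\ge1$ on $D$. Lemma~\ref{poh} and then Lemma~\ref{cac} give
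\begin{equation}\label{key}
\int_De\le C\|\nabla X\|_\infty\int_Uq+C\int R_X\le C\|\nabla X\|_\infty\int R_\zeta+C\int R_X .
\end{equation}
The right-hand side is at most $C_\Lambda\int\ell$. Summing over the charts proves \eqref{goal}, and with it Theorem~\ref{main}.
\end{proof}

\section{The optimal rate: proof of Theorem \ref{rate}}\label{s:rate}

Taking $v=u$ in \eqref{sob} gives $E(u)^{2/p}\le KE(u)$. Thus, on any closed manifold and for $m\ge1$,
\begin{equation}\label{gap}
E(u)\ge K^{-n/4}>\eps .
\end{equation}

\emph{Lower bound.} We repeat the last argument with $N=\lceil2E(u)/\eps\rceil$. By \eqref{gap}, $N\le3E(u)/\eps$, so it suffices to show that $m\le CN^2$. Since $m\le\alpha$, we may assume $N^2\le\alpha$. Then $N^2u^2\le\ell$.

Fewer than $N/2$ shells have $\int_A|u|^p>\eps$, and fewer than $N/2$ have $\int_A\ell>\frac2N\int\ell$. Choose a shell with neither property, and cutoffs with $|\nabla^j\eta|+|\nabla^j\zeta|\le CN^j$ for $j\le5$. Then
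\[
\|\nabla X\|_\infty\le CN,\qquad R_\zeta\le CN^2\ell\,\mathbf 1_A,\qquad R_X\le C\ell+CN^3\ell\,\mathbf 1_A .
\]
Now \eqref{key} gives $\int_De\le C\int\ell+CN^3\int_A\ell\le CN^2\int\ell$. Summing over the charts, we get $m\le CN^2$.

\emph{Optimality.} Let $\alpha\ge4$, and let $L=\Delta+\alpha/2$ on $S^{n-1}$. The embedding $H^2(S^{n-1})\subset L^p(S^{n-1})$ is compact, so
\[
\lambda=\min_{v\ne0}\ \|Lv\|_2^2\big/\|v\|_p^2
\]
is attained. If $v$ is a minimizer, then so is $L^{-1}|Lv|$, because $L^{-1}|Lv|\ge|v|$ by the maximum principle. We may therefore take $v\ge0$ and $\|v\|_p=1$. Then $L^2v=\lambda v^{p-1}$. By elliptic regularity and two applications of the strong maximum principle, $v>0$.

The function $u=\lambda^{1/(p-2)}v$, extended to be constant along $S^1$, is a positive solution of the model equation on $S^1\times S^{n-1}$, with $E(u)=2\pi\lambda^{n/4}$. Testing the quotient with a bump function of width $\alpha^{-1/2}$ gives
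\[
\lambda\le C\alpha^{2-(n-1)(\frac12-\frac1p)}=C\alpha^{2/n}.
\]
Hence $E(u)\le C\sqrt\alpha$. \qed

\section{Arbitrary manifolds: proof of Theorem \ref{general}}\label{s:general}

Lemmas \ref{poh} and \ref{cac} do not use conformal flatness. In place of the dilation, we construct a field $X$ for which $S_X-g$ vanishes to second order at finitely many points. We may assume that $M$ is connected. Fix $r_0\in(0,1]$ smaller than half the injectivity radius.

\subsection*{Step 1: choice of points}
Call an open ball $B$ \emph{heavy} if $\int_B|u|^p>\eps$. Heavy balls exist by \eqref{gap}, and their radii are bounded away from $0$ because $u$ is bounded. Choose heavy balls $B(x_1,r_1),B(x_2,r_2),\dots$ successively, each disjoint from its predecessors and with radius at most twice the infimum of the radii then available. The process stops after $N$ steps, where $1\le N\le E(u)/\eps$. Put
\[
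d(x)=\min_{1\le i\le N}\dist(x,x_i).
\]
Every heavy ball $B(x,r)$ meets a chosen ball. If $B(x_i,r_i)$ is the first one that it meets, then $r_i\le2r$, and so $d(x)<3r$. Therefore no ball $B(x,d(x)/3)$ is heavy.

\subsection*{Step 2: a weighted estimate}
Fix $\theta\in(0,\frac13]$ with $\theta\operatorname{diam}M\le r_0$. Let $d(x)>0$ and $r=\theta d(x)$. By Step 1, Lemma~\ref{cac} applies to a cutoff $\zeta$ supported in $B(x,r)$, equal to $1$ on $B(x,r/2)$, and with $|\nabla^j\zeta|\le Cr^{-j}$ for $j\le3$. The function $d$ is $1$-Lipschitz, hence comparable to $r$ on $B(x,r)$. We obtain
\[
\int_{B(x,\theta d(x)/2)}d^{2-n}q\le C\int_{B(x,\theta d(x))}d^{-n}\big(\ell+d^{-2}u^2\big).
\]
Integrate this in $x$. For $t\in\{\theta/2,\theta\}$ and fixed $z$, the set $\{x:\dist(x,z)<t\,d(x)\}$ contains $B(z,t\,d(z)/2)$ and is contained in $B(z,2t\,d(z))$. Its volume is thus comparable to $d(z)^n$, and Fubini's theorem gives $\int d^2q\le C\int(\ell+d^{-2}u^2)$.

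Hardy's inequality states that $\int\dist(\cdot,x_i)^{-2}u^2\le C\int(|\nabla u|^2+u^2)$. Summing it over $i$, we conclude that
\begin{equation}\label{weighted}
\int\big(d^2q+d^{-2}u^2\big)\le CN\int\ell .
\end{equation}

\subsection*{Step 3: the vector field}
We claim that there is a smooth vector field $X$ with
\begin{equation}\label{field}
|S_X-g|\le C^Nd^2,\qquad |X|_3+d^2|X|_5\le C^N .
\end{equation}
Starting from $X^{(0)}=0$, we construct fields $X^{(k)}$ such that $g-S_{X^{(k)}}$ and its covariant derivative vanish at $x_1,\dots,x_k$. Write
\[
b_k=1+\sup_M\big(|X^{(k)}|_3+d^2|X^{(k)}|_5\big).
\]

Given $X^{(k-1)}$, put $H=g-S_{X^{(k-1)}}$, so that $\|H\|_{C^2}\le Cb_{k-1}$. Let $r$ be the minimum of $r_0$ and the distances $\dist(x_k,x_i)$, $i<k$. Then
\[
|H(x_k)|\le Cb_{k-1}r^2,\qquad|\nabla H(x_k)|\le Cb_{k-1}r .
\]
This is trivial if $r=r_0$. Otherwise it is Taylor's formula along a geodesic from the nearest earlier point.

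In normal coordinates $y$ at $x_k$, let $V$ be the field with covariant components
\[
V_i=H_{ij}(0)\,y^j+\tfrac12\big(\partial_jH_{il}+\partial_lH_{ij}-\partial_iH_{jl}\big)(0)\,y^jy^l .
\]
Then $\frac12(\partial_iV_j+\partial_jV_i)=H_{ij}(0)+\partial_lH_{ij}(0)y^l$. Since $V$ and the Christoffel symbols both vanish at $0$, we have $S_V=H+O(|y|^2)$. Put
\[
X^{(k)}=X^{(k-1)}+W,\qquad W=\chi(y/r)\,V,
\]
where $\chi$ is a fixed smooth function, compactly supported in the open unit ball and equal to $1$ near $0$. The field $W$ vanishes near the earlier points, so $X^{(k)}$ has the required property. Also $|W|_j\le Cb_{k-1}r^{3-j}$ for $j\le5$, and $d\le r$ on $\supp W$. Hence $b_k\le Cb_{k-1}$.

The field $X=X^{(N)}$ therefore satisfies the second bound in \eqref{field}. The first follows by Taylor's formula from the nearest $x_i$.

\subsection*{Step 4: conclusion}
Both $|\dv X-n|$ and $|S_X^\circ|$ are at most $C|S_X-g|$. Lemma~\ref{poh}, \eqref{field} and \eqref{weighted} give, with $C$ increasing at each step,
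\[
m\int\ell\le\int e\le C\int|S_X-g|\,q+C\int R_X\le C^N\int\big(d^2q+\ell+d^{-2}u^2\big)\le C^N\int\ell .
\]
Thus $\log m\le N\log C\le\eps^{-1}(\log C)\,E(u)$. \qed

\end{document}
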